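# The secrecy capacity of the fast-fading MIMOME wiretap channel beyond the degraded case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Lin found the secrecy capacity of the i.i.d. Rayleigh MIMOME wiretap channel with statistical transmitter knowledge when one receiver dominates the other in both antenna count and channel gain. We remove this assumption. For all parameters we give an explicit formula for the capacity with error $O(\sqrt N\log^{3/2}N)$ at fixed SNR, where $N$ is the total number of receive antennas. This determines the capacity per antenna exactly in the large-system limit. For fixed antenna numbers, we characterize the high-SNR capacity up to $o(1)$ whenever it is unbounded. We also determine exactly when the capacity is positive, and when the Lin–Lin formula holds, either exactly or asymptotically in the SNR.

## 1. Model and results

Alice, Bob and Eve have $t$, $m$ and $n$ antennas. On input $X\in\mathbb C^t$, Bob and Eve observe
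$$Y=(H,\ \sqrt a\,HX+W),\qquad Z=(G,\ \sqrt b\,GX+W').$$
Here $a,b>0$, and the entries of $H,G,W,W'$ are independent $CN(0,1)$ variables, drawn afresh in each channel use. Alice knows only their law. In the notation of [1], $(t,m,n,a,b)=(n_t,n_r,n_e,\sigma_h^2,\sigma_g^2)$. Revealing $H$ to Eve changes nothing. Logarithms are natural.

We start from the Csiszár–Körner formula with a power constraint [2,3]:
$$C_s(P)=\sup\{I(U;Y|Q)-I(U;Z|Q):\ (Q,U)-X-(Y,Z),\ \mathbb E|X|^2\le P\}.\tag{1}$$
The function $C_s$ is concave and nondecreasing, and $C_s(0)=0$.

Put $F(X)=I(X;Y)-I(X;Z)$, and let $F(X|U)$ be the average of $F$ over the conditional laws of $X$. Then
$$I(U;Y)-I(U;Z)=F(X)-F(X|U).\tag{2}$$
Let $\gamma_p=CN(0,\frac pt I_t)$ and
$$g(p)=F(\gamma_p)=\mathbb E\log\det\big(I+\tfrac{ap}tHH^*\big)-\mathbb E\log\det\big(I+\tfrac{bp}tGG^*\big).$$

### Previous results

**Theorem A** (Lin and Lin [1]). *If $m\ge n$ and $a\ge b$, then $C_s(P)=g(P)$. If $m\le n$ and $a\le b$, then $C_s(P)=0$.*

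These are the degraded cases. Later work gave degradedness criteria for other fading laws [4,5]. For scalar channels, [4] also gave sufficient conditions for positive capacity, and numerical examples in which layered inputs beat Gaussian ones.

Most recently, Leroy, Arbi, Geller and Rioul [6] proved that Gaussian inputs are optimal when Bob's channel is less noisy than Eve's, and showed that this can fail otherwise. By Theorem 2 below, their hypothesis holds in our model only if $m\ge n$ and $a\ge b$. The preprint [7] states a formula for general fading, but it is positive even for identically distributed channels, where (1) is zero. It therefore does not describe this model.

To my knowledge, the case $(m-n)(a-b)<0$ has remained open, even to first order in the number of antennas.

The standard lower bound uses a Gaussian signal, Gaussian artificial noise and time sharing [8,9]. Take $X=U+V$ with independent $U\sim\gamma_{r-q}$ and $V\sim\gamma_q$. Writing cav for the least concave majorant on $[0,\infty)$, we get
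$$C_s\ge C_G:=\operatorname{cav}\hat g,\qquad \hat g(p)=\max_{0\le q\le r\le p}[g(r)-g(q)].$$

### New results

Define
$$\Phi_{k,s}(p)=\min_{z>0}\Big\{k\log(1+sz)+t\Big(\frac zp-1-\log\frac zp\Big)\Big\},\qquad \Phi_{k,s}(0)=0.$$
This is a form of the Verdú–Shamai formula [10]. The minimizer solves a quadratic equation. Put
$$\bar g=\Phi_{m,a}-\Phi_{n,b},\qquad R(p)=\max_{0\le q\le r\le p}[\bar g(r)-\bar g(q)],\qquad \bar C=\operatorname{cav}R .$$

**Theorem 1 (all parameters).** *Let $N=m+n$ and $\rho=\max(a,b)P$. There is an absolute constant $c$ such that, for all $t,m,n\ge1$ and $a,b,P>0$,*
$$0\le C_s(P)-C_G(P)\le c(1+\rho)\sqrt N(\log N)^{3/2},\qquad |C_G(P)-\bar C(P)|\le c\rho\sqrt N .$$

The function $\bar C$ is homogeneous of degree one in $(t,m,n)$. So the capacity with $(kt,km,kn)$ antennas, divided by $k$, converges to $\bar C(P)$. The main point is the converse, which covers all inputs and all auxiliary variables.

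For example, take $m=2n$, $a=1$, $b=2$, $P=10$ and $t\to\infty$. Lowering $b$ to $a$ and applying Theorem A gives the upper bound $n\log11\approx2.40n$. Theorem 1 gives the true value, $n\log(121/21)+o(n)\approx1.75n$.

The next result shows that an error term is unavoidable.

**Theorem 2 (exact boundaries).** *For every $t$ and $P>0$, $C_s(P)=C_G(P)$ if and only if $(m-n)(a-b)\ge0$. Moreover:*

- *$C_s(P)>0$ if and only if $m>n$ or $a>b$.*
- *$C_s(P)=g(P)$ if and only if $m\ge n$ and $a\ge b$. This is also exactly when Bob's channel is less noisy than Eve's.*

**Theorem 3 (fixed antennas, high SNR).** *Let $\Gamma=\sup\{-F(V):\mathbb E|V|^2<\infty\}$.*

*(a) If $\min(t,m)>n$, then for all $a,b$,*
$$C_s(P)=g(P)+\Gamma+o(1)\qquad(P\to\infty).$$
*Here $\Gamma=0$ if $ma\ge nb$, and $0<\Gamma\le n\log\frac{nb}{ma}$ otherwise.*

*(b) For general parameters, $C_s(P)-g(P)\to0$ if and only if either $m\ge n$ and $a\ge b$, or $\min(t,m)>n$ and $ma\ge nb$.*

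The condition $\min(t,m)>n$ is exactly the condition for $C_s$ to be unbounded, by $C_s\ge g$ and comparison with Theorem A. In that regime, the hypothesis $a\ge b$ of [1] relaxes at high SNR to the sharp condition $ma\ge nb$.

### Method

For Theorem 1 we pass from Eve's channel to Bob's by a Poisson interpolation, as in spin-glass theory [11]. A weak side channel, in the spirit of stochastic localization [12], makes the information in one more antenna depend essentially only on the posterior variance. This use of a conditional central limit theorem follows Reeves and Pfister [13,14]. The converse then reduces to an inequality in one real variable.

## 2. Four lemmas

In Sections 2 and 3, rescale $X$ so that $\max(a,b)=1$, and hence $\rho=P$. The letter $c$ denotes absolute constants.

A *measurement of gain $s$* is $M_s=(h,\sqrt s\,hX+w)$, with a fresh standard complex Gaussian row $h$ and fresh noise $w\sim CN(0,1)$. If $K$ is the covariance matrix of $X$ as a vector in $\mathbb R^{2t}$, define
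$$\eta(X)=\operatorname{Var}\big(|X-\mathbb EX|^2\big)+\|K\|_F^2 .$$
Write $\eta(X|\mathcal F)$ for the same quantity computed from the conditional law given $\mathcal F$.

### 2.1 One measurement

The first lemma is a variant of the bounds in [13]. We need the error to be linear in $\eta$.

**Lemma 1.** *If $X$ is bounded, $v=\operatorname{tr}K$ and $0<s\le1$, then*
$$0\le\log(1+sv)-I(X;M_s)\le c\,(1+\log(1+v))\,\eta(X).$$

*Proof.* By translating and scaling, assume $\mathbb EX=0$ and $s=1$. Put $V=1+v$, $\alpha=|X|^2-v$ and $\eta=\eta(X)$. Let $q$ be the $CN(0,V)$ density.

For an input law $\nu$, let $\mathcal D(\nu)=\mathbb E_hD(P_{hX+w|h}\|q)$. This functional is nonnegative and convex. At the law of $X$ it equals $\log V-I(X;M_1)$. At a point mass $x$ it equals $\log V+(|x|^2-v)/V$.

Let $\Omega=\{|\alpha|\le1/4\}$ and $\varepsilon=\mathbb P(\Omega^c)\le16\eta$. If $\varepsilon>1/2$, the bound $\mathcal D\le\log V$ suffices, so assume $\varepsilon\le1/2$. Split the law of $X$ according to $\Omega$ and use convexity. The part on $\Omega^c$ contributes at most
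$$\varepsilon\log V+\mathbb E|\alpha|1_{\Omega^c}\le16\eta\log V+4\eta .$$

On $\Omega$ we use $D\le\chi^2$. Let primes denote an independent copy, put $\omega=X^*X'$, and let $\phi$ be the $CN(0,1)$ density. The part on $\Omega$ contributes at most $\mathbb E[(k-1)1_\Omega1_{\Omega'}]/(1-\varepsilon)$, where
$$k=\int\frac{\mathbb E_h[\phi(y-hX)\phi(y-hX')]}{q(y)}\,dy=\frac{V^2}{|V-\omega|^2-\alpha\alpha'}.$$
To evaluate the integral, note that its numerator is the value at $(y,y)$ of a bivariate complex Gaussian density. It equals
$$\frac1{\pi^2d}\exp\Big(-\frac{2V+\alpha+\alpha'-2\operatorname{Re}\omega}{d}\,|y|^2\Big),\qquad d=(V+\alpha)(V+\alpha')-|\omega|^2.$$
On $\Omega\cap\Omega'$ we have $|\omega|\le v+\frac14$, so $|V-\omega|^2-\alpha\alpha'\ge\frac12$. Thus the integral converges and $k\le2V^2$.

Write $k=1/(1-u)$ with $u=(2V\operatorname{Re}\omega-|\omega|^2+\alpha\alpha')/V^2$. On $\Omega\cap\Omega'$,
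$$k-1=u+u^2k\le u+2(3|\omega|+|\alpha|)^2 .$$
The last term has mean at most $c\eta$, because $\mathbb E|\omega|^2\le2\|K\|_F^2$. Finally, $|\mathbb EX1_\Omega|^2=|\mathbb EX1_{\Omega^c}|^2\le v\varepsilon$, so
$$\mathbb E[u1_\Omega1_{\Omega'}]\le\tfrac2V|\mathbb EX1_\Omega|^2+(\mathbb E\alpha1_\Omega)^2\le2\varepsilon+\eta\le 33\eta.\qquad\blacksquare$$

### 2.2 A side channel that makes $\eta$ small

Let $B$ be Brownian motion in $\mathbb C^t$ with $\mathbb EB_\lambda B_\lambda^*=\lambda I$. Let $S_\lambda$ be the path $(uX+B_u)_{0\le u\le\lambda}$. Its endpoint is a sufficient statistic for $X$, so $I(X;S_\lambda)\le\lambda\,\mathbb E|X|^2$.

**Lemma 2.** *Suppose $p-\delta\le|X|^2\le p$. Let $\mathcal G$ be side information with $(X,\mathcal G)$ independent of $B$, and let $\mathcal F_\lambda=\sigma(\mathcal G,S_\lambda)$. For every $\Lambda>0$,*
$$\frac1\Lambda\int_\Lambda^{2\Lambda}\mathbb E\,\eta(X|\mathcal F_\lambda)\,d\lambda\le\delta^2+c\,\frac p\Lambda\log^2(2+\Lambda p).$$

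*Proof.* Work in $\mathbb R^{2t}$. Let $\mu_\lambda$ and $K_\lambda$ be the conditional mean and covariance given $\mathcal F_\lambda$. Put $e(\lambda)=\mathbb E\operatorname{tr}K_\lambda\in[0,p]$. Write $\langle\cdot\rangle$ for expectation combined with averaging over $\lambda\in[\Lambda,2\Lambda]$.

The standard identity $e'(\lambda)=-2\mathbb E\|K_\lambda\|_F^2$ (see [12]) gives $\langle\|K_\lambda\|_F^2\rangle\le p/\Lambda$. Also
$$\operatorname{Var}\big(|X-\mu_\lambda|^2\,\big|\,\mathcal F_\lambda\big)\le\delta^2+8\mu_\lambda^TK_\lambda\mu_\lambda .$$
It remains to bound the last term. We use two facts, valid for $0<u\le\Lambda$.

First, if $\xi$ is $\mathcal F_{\lambda-u}$-measurable, then
$$\mathbb E\,\xi^TK_\lambda\xi\le\mathbb E|\xi|^2/u.\tag{3}$$
Indeed, the increment of the path over $[\lambda-u,\lambda]$ gives an estimate of $\xi\cdot X$ with error $\xi\cdot(B_\lambda-B_{\lambda-u})/u$.

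Second, $\mu$ is a martingale. So for $0\le r\le\Lambda-u$,
$$\langle|\mu_{\lambda-r}-\mu_{\lambda-r-u}|^2\rangle=\langle e(\lambda-r-u)-e(\lambda-r)\rangle\le up/\Lambda.\tag{4}$$

Put $u_j=2^{-j}\Lambda$ and $d=\lceil\log_2(1+\Lambda p)\rceil$, and decompose
$$\mu_\lambda=\mu_{\lambda-u_0}+\sum_{j=1}^d(\mu_{\lambda-u_j}-\mu_{\lambda-2u_j})+(\mu_\lambda-\mu_{\lambda-u_d}).$$
Each of these $d+2$ terms $\xi$ satisfies $\langle\xi^TK_\lambda\xi\rangle\le p/\Lambda$. For the first term use (3). For the middle terms use (3) and (4). For the last, (4) and $K_\lambda\preceq pI$ give the bound $p^22^{-d}\le p/\Lambda$.

The triangle inequality now gives $\langle\mu_\lambda^TK_\lambda\mu_\lambda\rangle\le(d+2)^2p/\Lambda$. $\blacksquare$

### 2.3 Random matrix estimates

For $j=1,2$, take independent $\mathrm{Poisson}(r_j)$ numbers of Gaussian rows with gain $s_j\le1$. Let $s(i)$ be the gain of row $h_i$, and put
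$$A=\sum_is(i)h_i^*h_i,\qquad T=\big(\tfrac tpI+A\big)^{-1}.$$
Let $e$ be the unique positive solution of
$$\Psi(e)=t,\qquad \Psi(z)=\frac{tz}p+\sum_jr_j\frac{s_jz}{1+s_jz}.\tag{5}$$

**Lemma 3.** *With $\beta=p^2/t$,*
$$\operatorname{tr}T^2\le\beta,\qquad\operatorname{Var}(\operatorname{tr}T)\le\beta,\qquad0\le\mathbb E\operatorname{tr}T-e\le2\beta .$$

*Proof.* The first bound follows from $T\preceq\frac ptI$.

Let $T_{-i}$ be $T$ with row $i$ deleted. Put $x_i=s(i)h_iT_{-i}h_i^*$ and $\ell_i=x_i/(1+x_i)$. The Sherman–Morrison formula gives
$$\sum_i\ell_i=\operatorname{tr}(TA)=t-\tfrac tp\operatorname{tr}T,\qquad0\le\operatorname{tr}T_{-i}-\operatorname{tr}T\le\tfrac pt\ell_i .$$
The Poisson Poincaré inequality and Mecke's formula [15] yield
$$\operatorname{Var}(\operatorname{tr}T)\le\mathbb E\sum_i(\operatorname{tr}T_{-i}-\operatorname{tr}T)^2\le (p/t)^2\,\mathbb E\sum_i\ell_i\le\beta .$$

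Let $v=\mathbb E\operatorname{tr}T$, and let $\xi=hTh^*$ for a fresh row $h$. Then $\mathbb E\xi=v$ and $\operatorname{Var}\xi=\mathbb E\operatorname{tr}T^2+\operatorname{Var}(\operatorname{tr}T)\le2\beta$. With $\psi_j(z)=s_jz/(1+s_jz)$, Mecke's formula gives
$$t-tv/p=\sum_jr_j\,\mathbb E\psi_j(\xi).$$
A direct computation shows that
$$0\le\psi_j(v)+\psi_j'(v)(\xi-v)-\psi_j(\xi)\le\psi_j'(v)(\xi-v)^2 .$$
Hence $0\le\Psi(v)-t\le2\beta\Psi'(v)$. Since $\Psi$ is increasing and concave, $v\ge e$ and $\Psi'(v)(v-e)\le\Psi(v)-t$. $\blacksquare$

We will apply Lemma 3 with $p$ replaced by
$$p_\lambda=(1/p+\lambda/t)^{-1},\qquad\text{for which }\ \beta\le p/\lambda .$$

As a first consequence, we show that
$$|g(p)-\bar g(p)|\le cp\sqrt N.\tag{6}$$
For a single gain $s$ and rate $r$, let $\mathcal L(r)=\mathbb E\log\det(I+\frac ptA)$. Then $\mathcal L'(r)=\mathbb E\log(1+s\xi)$. The minimizer defining $\Phi_{r,s}$ is $e$, so $\partial_r\Phi_{r,s}=\log(1+se)$. These derivatives differ by at most $3\beta$, and both functions vanish at $r=0$. So at power $p_\lambda$ and rate $k$, the functions differ by at most $3kp/\lambda$.

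Both functions have derivative in $[0,t]$ with respect to $\log p$. Returning from $p_\lambda$ to $p$ therefore costs at most $t\log(p/p_\lambda)\le\lambda p$. Replacing a $\mathrm{Poisson}(k)$ number of rows by exactly $k$ rows costs at most $\sqrt k\log(1+p)$. Taking $\lambda=\sqrt k$ for $k=m$ and $k=n$ proves (6).

### 2.4 A deterministic identity

Put
$$f(z)=m\log(1+az)-n\log(1+bz),\qquad f_\pm(z)=\int_0^z(f')^\pm .$$
Then $f=f_+-f_-$, and $f_\pm$ are nonnegative and nondecreasing. Since $|f'|,|f''|\le N$, both $f_\pm$ and their derivatives are $N$-Lipschitz. So every random $\xi\ge0$ satisfies
$$\mathbb Ef_\pm(\xi)\le f_\pm(\mathbb E\xi)+\tfrac N2\operatorname{Var}\xi.\tag{7}$$

For $\tau\in[0,1]$, let $e_\tau(p)$ solve (5) with $(r_1,s_1)=(\tau m,a)$ and $(r_2,s_2)=((1-\tau)n,b)$. It is smooth in $(\tau,p)$, has positive $p$-derivative, and tends to $0$ as $p\to0$.

**Lemma 4.** $R(p)=\int_0^1f_+(e_\tau(p))\,d\tau$.

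*Proof.* The point $e_\tau(p)$ is the unique minimizer of
$$\tau m\log(1+az)+(1-\tau)n\log(1+bz)+t\big(\tfrac zp-1-\log\tfrac zp\big).$$
Differentiating the minimum in $\tau$ gives $\bar g(p)=\int_0^1f(e_\tau(p))\,d\tau$.

Now $\partial_\tau\Psi(z)=zf'(z)$. If $f'(e_\tau(p))=0$ for one $\tau$, the same point therefore solves (5) for every $\tau$. By continuity, the sign of $f'(e_\tau(p))$ does not depend on $\tau$. Consequently
$$(\bar g'(p))^+=\int_0^1(f'(e_\tau(p)))^+\,\partial_pe_\tau(p)\,d\tau .$$

The sign of $f'(z)$ is that of the affine function $ma-nb+(m-n)abz$. Hence $\bar g'$ changes sign at most once, and $R(p)=\int_0^p(\bar g')^+$. Integrating the last display proves the lemma. $\blacksquare$

## 3. Proof of Theorem 1

By (6), $|\hat g(p)-R(p)|\le cp\sqrt N$. This bound is linear in $p$, so it passes to concave majorants and gives the second assertion. Since $C_s\ge C_G$, it remains to bound $C_s-\bar C$ from above. Put $L=\log(2N)$.

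**Proposition 5.** *If $p-1/N\le|X|^2\le p$, then for every $U$,*
$$I(U;Y)-I(U;Z)\le R(p)+c(1+p)\sqrt N L^{3/2}.$$

*Proof.* If $p>N$, the left side is at most $N\log(1+p)\le N\sqrt p\le p\sqrt N$. So assume $p\le N$. Put $\Lambda=\sqrt NL^{3/2}$ and fix $\lambda\in[\Lambda,2\Lambda]$.

**Step 1: interpolation.** Let $\mathcal F=\mathcal F_{\tau,\lambda}$ be generated by three observations, independent given $X$:

- a $\mathrm{Poisson}(\tau m)$ number of measurements of gain $a$;
- a $\mathrm{Poisson}((1-\tau)n)$ number of measurements of gain $b$;
- the side channel $S_\lambda$.

Put $\mathcal I(\tau)=I(U;\mathcal F)$. Adding one measurement increases the information by at most $\log(1+p)$. Adding $S_\lambda$ increases it by at most $\lambda p$. Since $\mathbb E|\mathrm{Poisson}(k)-k|\le\sqrt k$,
$$I(U;Y)-I(U;Z)\le\mathcal I(1)-\mathcal I(0)+2p\sqrt N+\lambda p.\tag{8}$$
Differentiating the Poisson weights gives
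$$\mathcal I'(\tau)=m\,I(U;M_a|\mathcal F)-n\,I(U;M_b|\mathcal F).$$

**Step 2: eliminating $U$.** Define the random variables
$$v=\operatorname{tr}\operatorname{Cov}(X|\mathcal F),\qquad w=\operatorname{tr}\operatorname{Cov}(X|\mathcal F,U).$$
Both are at most $p\le N$. Put $\bar\eta=\mathbb E\eta(X|\mathcal F)+\mathbb E\eta(X|\mathcal F,U)$.

We have $I(U;M_s|\mathcal F)=I(X;M_s|\mathcal F)-I(X;M_s|\mathcal F,U)$. Applying Lemma 1 to the conditional laws gives
$$\mathcal I'(\tau)\le\mathbb E[f(v)-f(w)]+cNL\bar\eta .$$

Let $\tilde w=\mathbb E\big[\,|X-\mathbb E[X|\mathcal F]|^2\,\big|\,\mathcal F,U\big]$. Then
$$w\le\tilde w,\qquad \mathbb E[\tilde w|\mathcal F]=v,\qquad \operatorname{Var}(\tilde w|\mathcal F)\le\eta(X|\mathcal F).$$
Thus $-f(w)\le f_-(w)\le f_-(\tilde w)$. Apply (7) conditionally on $\mathcal F$, and use $f+f_-=f_+$. This gives
$$\mathcal I'(\tau)\le\mathbb Ef_+(v)+cNL\bar\eta.\tag{9}$$

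**Step 3: comparison with a linear estimator.** Since $f_+$ need not be concave, a bound on $\mathbb Ev$ is not enough. We dominate $v$ by a concentrated variable.

Let $(h_i,y_i)$ be the measurements in $\mathcal F$. Define $A$ as in Section 2.3, and put
$$A_\lambda=A+\lambda I,\qquad T=\big(\tfrac tpI+A_\lambda\big)^{-1}.$$
This is the matrix of Lemma 3 at power $p_\lambda$. The $\mathcal F$-measurable estimator
$$\tilde X=T\Big(\sum_i\sqrt{s(i)}\,h_i^*y_i+\lambda X+B_\lambda\Big)$$
has error $X-\tilde X=T(\frac tpX-\zeta)$, where $\zeta\sim CN(0,A_\lambda)$ given $(A,X)$. Put
$$\mathcal E=|X-\tilde X|^2+(p-|X|^2)\,\frac t{p^2}\operatorname{tr}T^2 .$$
The second term is nonnegative, so $v\le\mathbb E[\mathcal E|\mathcal F]$.

Condition on $X$ and the spectrum of $A$. The law of $A$ is unitarily invariant, so we may compute as if $A$ were diagonal and $X$ were uniform on its sphere, independently of $\zeta$. The conditional mean of $\mathcal E$ is then
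$$\tfrac tp\operatorname{tr}T^2+\operatorname{tr}(T^2A_\lambda)=\operatorname{tr}T .$$
Expanding $|T(\frac tpX-\zeta)|^2$ gives three uncorrelated terms. For the first, use $\operatorname{Var}(X^*T^2X)\le|X|^4t^{-2}\operatorname{tr}T^4$. The conditional variance of $\mathcal E$ is therefore at most
$$(\tfrac tp)^2\operatorname{tr}T^4+2\tfrac tp\operatorname{tr}(T^4A_\lambda)+\operatorname{tr}(T^4A_\lambda^2)=\operatorname{tr}T^2 .$$

Lemma 3 and $e_\tau(p_\lambda)\le e_\tau(p)$ now give $\mathbb E\mathcal E\le e_\tau(p)+2p/\lambda$ and $\operatorname{Var}\mathcal E\le2p/\lambda$. By monotonicity of $f_+$ and (7),
$$\mathbb Ef_+(v)\le\mathbb Ef_+(\mathbb E[\mathcal E|\mathcal F])\le f_+(e_\tau(p))+3Np/\lambda.\tag{10}$$

**Step 4: integration.** Combine (8)–(10), integrate over $\tau$ using Lemma 4, and average over $\lambda\in[\Lambda,2\Lambda]$. Lemma 2 bounds both parts of $\bar\eta$: take $\mathcal G$ to be the measurements, first without $U$ and then with $U$. We obtain
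$$I(U;Y)-I(U;Z)\le R(p)+c\Big(p\sqrt N+\Lambda p+\frac LN+\frac{NL^3p}\Lambda\Big).$$
The choice of $\Lambda$ finishes the proof. $\blacksquare$

Now let $X$ be arbitrary with $\mathbb E|X|^2=P'$. Put $J=\lfloor N|X|^2\rfloor+1$. This is a positive integer with mean at most $1+NP'$, so its entropy is at most $1+\log(1+NP')$. Conditioning on $J$ changes each of $I(U;Y)$ and $I(U;Z)$ by at most this entropy.

Given $J$, Proposition 5 applies with $p=J/N$, whose mean is at most $P'+1/N$. Using $R\le\bar C$ and Jensen's inequality,
$$I(U;Y)-I(U;Z)\le\bar C(P'+1/N)+c(1+P')\sqrt NL^{3/2}.$$
Lemma 4 and $e_\tau(p)\le p$ give $R(p)\le Np$. So the concave function $\bar C$ has slope at most $N$, and $\bar C(P'+1/N)\le\bar C(P')+1$.

The resulting bound is concave and nondecreasing in $P'$. Applying it conditionally on $Q$ in (1) proves Theorem 1. $\blacksquare$

## 4. Proof of Theorem 2

We use two families of inputs. One detects which receiver has more antennas, and the other detects which has the larger gain.

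### Two-point inputs

Let $V_r$ be uniform on $\{\pm(r,0,\dots,0)\}$. A receiver with $k$ antennas and gain $s$ sees a binary-input Gaussian channel with SNR $sr^2\xi$, where $\xi\sim\mathrm{Gamma}(k,1)$. The conditional entropy $\mathcal H(x)$ of the input at SNR $x$ is positive and decays exponentially. Hence
$$\mathbb E\,\mathcal H(sr^2\xi)\sim\frac{(sr^2)^{-k}}{(k-1)!}\int_0^\infty\mathcal H(x)x^{k-1}dx\qquad(r\to\infty).$$
Therefore, if $m\ne n$,
$$F(V_r)\text{ has the sign of }m-n\text{ for large }r.\tag{11}$$

### Oscillating perturbations

Abbe and Zheng [16] used Hermite perturbations of Gaussian inputs for fading broadcast channels. We use a sinusoidal version. Put
$$u(x)=\sin(r\operatorname{Re}x_1),\qquad \gamma_p^{\varepsilon,r}=(1+\varepsilon u)\gamma_p,\qquad|\varepsilon|\le\tfrac12 .$$
Since $u$ is odd, this is a probability law with the same second moments as $\gamma_p$. So the mutual information at each receiver drops by exactly the divergence between the perturbed and unperturbed output laws. Their density ratio is $1+\varepsilon\,\mathbb E[u(X)|\text{output}]$, computed under $\gamma_p$. Thus
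$$F(\gamma_p^{\varepsilon,r})=g(p)+\tfrac{\varepsilon^2}2\big(\chi_{n,b}(r)-\chi_{m,a}(r)\big)+O(|\varepsilon|^3),\tag{12}$$
with an absolute implied constant. Here
$$\chi_{k,s}(r)=\mathbb E\big(\mathbb E[u(X)|\text{output}]\big)^2=\tfrac12\,\mathbb E\Big[e^{-r^2\sigma/2}\big(1-e^{-r^2(p/t-\sigma)}\big)\Big],$$
and $\sigma$ is the posterior variance of $X_1$.

Write the $k\times t$ fading matrix as $[h\ \ H_0]$, where $h$ is its first column. Then
$$1/\sigma=t/p+s\,h^*\big(I+\tfrac{sp}tH_0H_0^*\big)^{-1}h .$$
The quadratic form is at most $|h|^2$. For each $\delta>0$, it is at least $(1-\delta)|h|^2$ on an event of positive probability that depends only on $H_0$. Hence $\log\mathbb P(1/\sigma>x)\sim-x/s$. It follows that
$$\log\chi_{k,s}(r)\sim-r\sqrt{2/s}\qquad(r\to\infty).\tag{13}$$
For the lower bound in (13), restrict to the event $1/\sigma>r\sqrt{s/2}$. For the upper bound, use $r^2\sigma/2+\theta/\sigma\ge r\sqrt{2\theta}$, together with $\mathbb Ee^{\theta/\sigma}<\infty$ for $0<\theta<1/s$.

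The rate in (13) does not depend on $k$. So if $a\neq b$, then for large $r$ and all sufficiently small $\varepsilon\ne0$,
$$F(\gamma_p^{\varepsilon,r})-g(p)\text{ has the sign of }b-a.\tag{14}$$

### Improving the Gaussian scheme

Assume $(m-n)(a-b)<0$. We claim that
$$C_s(p)>g(p)-g(q)\qquad\text{for all }p>0\text{ and }0\le q\le p.\tag{15}$$

*Case $m>n$, $a<b$, $q=p$.* By (11), $C_s$ is positive somewhere. By concavity and monotonicity, it is positive at every $p>0$.

*Case $m>n$, $a<b$, $q<p$.* Take $X=U+V$ with independent $U\sim\gamma_{p-q}^{\varepsilon,r}$ and $V\sim\gamma_q$. Then $X\sim\gamma_p^{\varepsilon',r'}$, where $r'=r(p-q)/p$ and $\varepsilon'/\varepsilon$ is positive and independent of $\varepsilon$. We have $F(X|U)=g(q)$, and (14) lets us arrange $F(X)>g(p)$. Now use (2).

*Case $m<n$, $a>b$, $q>0$.* Let $\varsigma$ be a uniform sign, and let $V\sim\gamma_q^{\varsigma\varepsilon,r}$ given $\varsigma$. Take an independent $U_0\sim\gamma_{p-q}$, and set $X=U_0+V$ and $U=(U_0,\varsigma)$. Then $X\sim\gamma_p$, while (14) lets us arrange $F(X|U)<g(q)$.

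*Case $m<n$, $a>b$, $q=0$.* By (11), choose $r$ with $F(V_r)<0$. Let $U_0$ be independent of $V_r$ and uniform on the unit ball. The law $\nu$ of $U_0+V_r$ has a bounded, compactly supported density. Hence $\gamma_p=\varepsilon\nu+(1-\varepsilon)\nu'$ for some $\varepsilon>0$ and some probability law $\nu'$.

With probability $\varepsilon$, set $X=U_0+V_r$ and $U=(0,U_0)$. Otherwise draw $X\sim\nu'$ and set $U=(1,X)$. Then $F(X)=g(p)$ and $F(X|U)=\varepsilon F(V_r)<0$. This proves (15).

It follows that $C_s(p)>\hat g(p)$ for all $p>0$. The function $\hat g$ is continuous, nondecreasing and $o(p)$ at infinity. By tightness, $C_G(P)=\int\hat g\,d\pi$ for some probability law $\pi$ with mean at most $P$. If $\pi=\delta_0$, then $C_G(P)=0<C_s(P)$. Otherwise $C_s(P)\ge\int C_s\,d\pi>C_G(P)$.

When $(m-n)(a-b)\ge0$, Theorem A gives $C_s=C_G$. The criteria for $C_s>0$ and for $C_s=g$ now follow, because the Gaussian mutual information is strictly increasing in both antenna count and gain.

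Finally, Bob's channel is less noisy when $m\ge n$ and $a\ge b$, by degradedness. Otherwise, exchange the receivers in the positivity criterion. This gives a $U$ with $I(U;Z)>I(U;Y)$. $\blacksquare$

## 5. Proof of Theorem 3

### 5.1 Achievability and bounds on $\Gamma$

Fix a centered $V$ with power $q$, and let $X=U+V$ with independent $U\sim\gamma_{P-q}$. Bob's information $I(X;Y)$ is at least $I(U;Y|V)$, which is its value for input $\gamma_{P-q}$. Eve's information is at most its value for input $\gamma_P$, by Telatar's theorem [17]. So $F(X)\ge g(P)-t\log\frac P{P-q}$. Since $F(X|U)=F(V)$, we get, for all parameters,
$$\liminf_{P\to\infty}\,[C_s(P)-g(P)]\ge\Gamma.\tag{16}$$

Clearly $\Gamma\ge0$. If $ma<nb$, then $g'(0)=ma-nb<0$, so $\Gamma>0$. If $m<n$, then $\Gamma>0$ by (11).

Now let $m\ge n$, and write $i(k,s)$ for the information about a fixed input $V$ in $k$ measurements of gain $s$. For a deterministic matrix $A$, the quantity $I(V;AV+W)$ is a concave function of $A^*A$ (Lamarca; see [18]). The matrix $aH^*H$ is the average of $\frac{ma}n\sum_{j\in S}h_j^*h_j$ over all $n$-element sets $S$ of rows. By Jensen's inequality,
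$$i(m,a)\ge i(n,ma/n).$$
Moreover, $i(n,s)$ is nondecreasing in $s$. The function $i(n,s)-n\log s$ is nonincreasing, because up to a constant it is the conditional differential entropy of $GV+W'/\sqrt s$ given $G$. Hence
$$\Gamma\le n\log^+\frac{nb}{ma}.$$

### 5.2 The converse

Assume $\min(t,m)>n$. The case $a\ge b$ is Theorem A, so let $a<b$. By (1), (2) and $-F(X|U,Q)\le\Gamma$, it suffices to prove
$$\sup_{\mathbb E|X|^2\le P}F(X|Q)\le g(P)+o(1).\tag{17}$$

Insert an intermediate receiver with $n+1$ antennas and gain $a$. By Theorem A, Bob's advantage over it is maximized by $\gamma_P$. So we may assume $m=n+1\le t$.

Let $\Theta$ be an independent Haar-distributed $n\times m$ matrix with orthonormal rows. Then $\Theta H$ has the law of $G$. Fix $H$ of full rank and put $\xi_s=HX+W/\sqrt s$. Bob sees $\xi_a$ and Eve sees $\Theta\xi_b$.

Let $q$ be the $CN(0,\Sigma)$ density, where $\Sigma=I/a+\frac PtHH^*$. We write $\Theta q$ for its image under $\Theta$, and $\mathsf h$ for differential entropy. Define
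$$D_0=D(\xi_a\|q),\qquad D_1=\mathbb E_\Theta D(\Theta\xi_a\|\Theta q),\qquad\Delta=\mathbb E_\Theta[\mathsf h(\Theta\xi_a)-\mathsf h(\Theta\xi_b)].$$
Adding noise raises entropy and lowers information, so $0\le\Delta\le n\log(b/a)$.

Up to a constant, $F(X)=\mathbb E_H[\mathsf h(\xi_a)-\mathbb E_\Theta\mathsf h(\Theta\xi_a)+\Delta]$. Write the first two entropies as Gaussian cross-entropies minus divergences. Then compare with $X\sim\gamma_P$, for which $D_0=D_1=0$ and $\Delta\ge0$. For every $X$ of finite power this gives
$$F(X)-g(P)\le\mathbb E_H[\Delta-(D_0-D_1)]+c_P(\mathbb E|X|^2-P).\tag{18}$$
The constant $c_P$ is defined by
$$c_PI=\mathbb E\,H^*\big(\Sigma^{-1}-\Theta^*(\Theta\Sigma\Theta^*)^{-1}\Theta\big)H.$$
This matrix is scalar by unitary invariance. It is positive semidefinite, so $c_P\ge0$.

Put $\theta=\lambda_{\min}(HH^*)/(m\,\lambda_{\max}(HH^*))>0$.

**Claim 1.** $D_0-D_1\ge\theta D_0$.

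*Proof.* Let $\zeta$ be a uniform unit vector in $\ker\Theta$. After whitening by $\Sigma^{-1/2}$, applying $\Theta$ is equivalent to applying the orthogonal projection $\Pi$ whose kernel is $\mathbb C\,\Sigma^{-1/2}\zeta$. We have
$$\mathbb E(I-\Pi)=\mathbb E\,\frac{\Sigma^{-1/2}\zeta\zeta^*\Sigma^{-1/2}}{\zeta^*\Sigma^{-1}\zeta}\succeq\frac{\lambda_{\min}(\Sigma)}m\,\Sigma^{-1}\succeq\theta I .$$

The claim is now the entropic Brascamp–Lieb inequality for Gaussian measure [19], whose proof we recall. Divergence from the standard Gaussian is the integral of relative Fisher information along the Ornstein–Uhlenbeck flow. This flow commutes with $\Pi$. The relative score of a projection is a conditional expectation of the projected relative score. So $\mathbb E\Pi\preceq(1-\theta)I$ gives $D_1\le(1-\theta)D_0$. $\square$

**Claim 2.** *For $P\ge1$, $\Delta\le\theta D_0+CP^{-1/8}$, where $C$ depends only on $H,a,b$.*

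*Proof.* Let $\varphi$ and $\psi$ be the densities of $\xi_a$ and $\xi_{2b}$. Comparing Gaussian kernels gives $\psi\le\kappa\varphi$ with $\kappa=(2b/a)^m$. For $\ell>1$, split
$$\psi=\psi_1+\psi_2,\qquad\psi_1=\min(\psi,\kappa\ell q).$$
The inequality $x\log x-x+1\ge(x-\ell)^+\log\ell$ gives
$$\int\psi_2\le\kappa\int(\varphi-\ell q)^+\le\frac{\kappa D_0}{\log\ell}.$$

Let $\phi_\sigma$ be the $CN(0,\sigma I_n)$ density, and let $\mathcal J(u)=\int|\nabla u|^2/u$. By de Bruijn's identity,
$$\Delta=\frac14\int_{1/(2b)}^{1/a-1/(2b)}\mathbb E_\Theta\,\mathcal J\big((\Theta\psi)*\phi_\sigma\big)\,d\sigma .$$
The functional $\mathcal J$ is convex and homogeneous, hence subadditive. For $\sigma$ in this range and $u=\nu*\phi_\sigma$ with $\nu\ge0$, Jensen's inequality gives
$$\int u\,|\nabla\log u|^j\le C\int\nu\qquad(j=2,4).\tag{19}$$
So $\psi_2$ contributes at most $CD_0/\log\ell$ to $\Delta$. Fix $\ell$, depending only on $H,a,b$, so that this is at most $\theta D_0$.

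It remains to treat $u=(\Theta\psi_1)*\phi_\sigma$. We use the classical smoothing effect of averaging over projections. The Fourier transform of $\Theta\psi_1$ is $\hat\psi_1(\Theta^*y)$, and $\Theta^*y$ is uniform on the sphere of radius $|y|$ in $\mathbb C^m$. Pass to polar coordinates and note that $r^2\cdot r^{2n-1}=r^{2m-1}$. Plancherel's theorem then gives
$$\mathbb E_\Theta\|\nabla u\|_2^2\le C\,\mathbb E_\Theta\int_{\mathbb C^n}|y|^2|\hat\psi_1(\Theta^*y)|^2dy\le C\|\psi_1\|_2^2\le C\|q\|_\infty\le CP^{-n-1}.$$

Also, $u$ is at most $\kappa\ell$ times a Gaussian density with covariance at most $CP\,I_n$. Hence $\int\sqrt u\le CP^{n/2}$.

Split $\mathcal J(u)$ at the level $u=\delta$. On $\{u<\delta\}$, use Cauchy–Schwarz, (19) with $j=4$, and $\int_{u<\delta}u\le\sqrt\delta\int\sqrt u$. This gives
$$\mathbb E_\Theta\mathcal J(u)\le C\delta^{-1}P^{-n-1}+C(\delta P^n)^{1/4}.$$
Taking $\delta=P^{-n-1/2}$ proves the claim. $\square$

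By the two claims, the integrand in (18) is at most $\min\{n\log(b/a),\,CP^{-1/8}\}$, whatever the law of $X$. The expectation of this bound over $H$ tends to zero by dominated convergence. Averaging (18) over $Q$ proves (17). Together with Section 5.1, this proves part (a).

### 5.3 Proof of part (b)

Sufficiency follows from Theorem A and part (a).

For necessity, Section 5.1 shows that the gap does not vanish if $m<n$ or $ma<nb$. The only remaining case is $t\le n<m$ with $a<b$.

In that case, let $p\to\infty$ in (12). For each receiver $(k,s)$, the variable $1/\sigma$ converges to $s$ times a $\mathrm{Gamma}(k-t+1,1)$ variable. So $\chi_{k,s}(r)$ converges, and its limit again satisfies (13), by the same tail argument. The remainder in (12) is uniform in $p$. One fixed pair $(r,\varepsilon)$ therefore gives
$$\liminf_{P\to\infty}\,[F(\gamma_P^{\varepsilon,r})-g(P)]>0.\qquad\blacksquare$$

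## 6. What remains open

We do not determine the exact capacity at finite antenna numbers and finite SNR when $(m-n)(a-b)<0$. By Theorem 2, it is strictly larger than $C_G$. We do not claim that the error term in Theorem 1 is optimal in $N$ or $\rho$. When $ma<nb$, the constant $\Gamma$ is given by a variational formula and bounds, not in closed form.
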